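\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\title[Number and Stability of Limit Cycles]
{Number and Stability of Limit Cycles\\ for Predator-Prey Systems\\
with Arbitrary Death Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Gause predator-prey system with logistic prey and a concave
functional response, without any small parameter. For every nonlinear response
of this kind, we prove that a single threshold value of the carrying capacity
separates global convergence from the existence of periodic orbits, and that
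the outermost orbit grows strictly under enrichment. We also give conditions on
the prey-isocline under which there are at most two periodic orbits. For the
Holling type~I and the hyperbolic tangent responses, we deduce that there are
at most two limit cycles for all parameter values, and we determine the complete
bifurcation diagram with respect to the carrying capacity.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Gause system with logistically growing prey,
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=rx\Big(1-\frac xK\Big)-yp(x)\equiv p(x)(F(x)-y),\\
\dot y&=y(-\epsilon+cp(x)).
\end{aligned}
\end{equation}
The prey has density $x$, growth rate $r$ and carrying capacity $K$. The
predator has density $y$, yield $c$ and death rate $\epsilon$. All four
parameters are positive. The functional response $p$ is continuous and piecewise
smooth on $[0,\infty)$, and
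\begin{equation}\label{condp}
p\text{ is concave and nondecreasing},\qquad p(0)=0,\qquad p'(0)>0.
\end{equation}
We assume that $cp(x_*)=\epsilon$ at a point $x_*<K$ near which $p$ is smooth
and $p'>0$. Then $E_*=(x_*,y_*)$, $y_*=F(x_*)$, is the only positive
equilibrium. Two basic questions about \eqref{sys} are how many periodic orbits
it has, and how they react when $K$ is increased. The second is the subject of
Rosenzweig's paradox of enrichment \cite{Ros}.

For the Holling type~II and Ivlev responses there is at most one limit cycle
\cite{Cheng,KF,Sugie}, but uniqueness fails in general \cite{HS,Wrz}. It already
fails for two of the simplest saturating responses. For the Holling type~I
response $p(x)=m\min\{x,a\}$, examples with two cycles go back to Dubois and
Closset \cite{DC}; see also \cite{SD}. For $p(x)=m\tanh(ax)$, Fussmann and
Blasius \cite{FB} observed dynamics quite different from those of the type~II
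model. Seo and Wolkowicz \cite{SW18} then determined the criticality of the Hopf
bifurcation and showed that two cycles can coexist.

Upper bounds beyond uniqueness have come mainly from singular perturbation
theory. Hsu \cite{Hsu} characterized the relaxation oscillations of \eqref{sys}
as $\epsilon\to0$. For a prey-isocline with two interior extrema he obtained a
dichotomy between no cycle and two cycles when $c$, and then $\epsilon$, are
small. In an example he also found the threshold in $K$ between these outcomes.
For the type~I response, exactly two cycles were obtained in singular limits by
Zegeling and Kooij \cite{ZK} and by Huang, Huzak and Yao \cite{HHY}. Further work
on responses with a corner is discussed in \cite{Lu}. For neither of the two
responses above do we know of an earlier bound valid for all parameters.

In this paper no parameter is small. We prove the following.
\begin{itemize}
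\item For every nonlinear $p$ satisfying \eqref{condp} there is a threshold
$K_*<\infty$ such that $E_*$ attracts all positive solutions for $K<K_*$, and a
periodic orbit exists for $K>K_*$. The minimum of the prey density on the
outermost orbit decreases strictly with $K$ (Theorem \ref{thm_enrich}).
\item With the Holling type~I response there are exactly $0$, $1$ or $2$ periodic
orbits according as $K<K_*$, $K=K_*$ or $K>K_*$ (Theorem \ref{thm_H1}).
\item With the hyperbolic tangent response there are at most two periodic orbits.
Two occur exactly when $\epsilon<cm/\sqrt3$ and $K$ lies strictly between $K_*$
and the Hopf value (Theorem \ref{thm_tanh}).
\end{itemize}

The upper bounds come from a general criterion, Theorem \ref{thm_main}. The plan
of its proof is taken from OpenAI's work on quintic Li\'enard systems \cite{OAI}:
one fits half-orbits by those of quadratic profiles, and follows the fit as the
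base of the half-orbit moves. Cao, Chen and Tang \cite{CCT} developed that method
into criteria for generalized Li\'enard systems. Both papers treat the equation
$du/dy=\phi(u)-y$, whereas \eqref{sys} leads to $du/dv=\phi(u)-e^v$. The key
inequality for quadratic profiles must therefore be established for a different
equation, and this is done in Theorem \ref{thm_parabola}. We also allow one
profile to have a corner and a convex part on which no third-order condition is
imposed. This is needed for the type~I response. No result of \cite{OAI,CCT} is
used in the proofs.

The criteria are stated in Section \ref{sec_criteria} and proved in Section
\ref{sec_proof}. Section \ref{sec_enrich} treats enrichment. The two responses
are studied in Sections \ref{sec_H1} and \ref{sec_tanh}, and Section
\ref{sec_disc} contains a discussion.

\section{The Criteria}\label{sec_criteria}

We recall some standard facts. Positive solutions of \eqref{sys} are bounded.
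The equilibria $(0,0)$ and $(K,0)$ are saddles whose stable manifolds lie on the
axes. At $E_*$ the Jacobian has positive determinant, and its trace has the sign
of $F'(x_*)$. Hence every positive solution tends to $E_*$ or to a periodic
orbit. Periodic orbits lie in $0<x<K$ and surround $E_*$. If there are any, the
unstable separatrix of $(K,0)$ tends to the outermost one.

Set
\[
g(x)=c-\frac{\epsilon}{p(x)},\qquad G(x)=\int_{x_*}^x g(s)\,ds .
\]
The function $G$ decreases from $\infty$ to $0$ on $(0,x_*]$ and increases to
$\infty$ on $[x_*,\infty)$. Define the left and right \emph{profiles} of the
prey-isocline by
\[
\phi_L(G(x))=F(x)\quad(0<x\le x_*),\qquad
\phi_R(G(x))=F(x)\quad(x_*\le x<K).
\]
Thus $\phi_L'$ and $\phi_R'$ are the two branches of $F'/g$. In the variables
$u=G(x)$, $v=\log y$, trajectories on either side of $x=x_*$ satisfy
\begin{equation}\label{arc}
\frac{du}{dv}=\phi(u)-e^v,\qquad \phi=\phi_L\text{ or }\phi_R .
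\end{equation}
A periodic orbit consists of one solution of each equation, and the two have the
same pair of zeros. By comparison,
\begin{equation}\label{nocycle}
\text{there is no periodic orbit if }\phi_R<\phi_L\text{ on }(0,G(K)).
\end{equation}
In particular there is none if $F$ is strictly decreasing on $(0,K)$.

Our two-cycle criterion uses the following conditions.
\begin{enumerate}
\item[(L)] $\phi_L$ is $C^2$ on $(0,\infty)$, and $\phi_L''$ is negative and
strictly increasing.
\item[(R)] For some $u_0\in[0,G(K)]$, $\phi_R$ is $C^2$ on each side of $u_0$.
On $(0,u_0)$ we have $\phi_R''\ge0$. On $(u_0,G(K))$, $\phi_R''$ is nonpositive
and nonincreasing. If $\phi_R'$ jumps at $u_0$, it jumps upward.
\end{enumerate}

\begin{theorem}\label{thm_main}
The following statements hold.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Suppose that $F'/g-\kappa G$ for some constant $\kappa$, or
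$(F'/g-\beta)/G$ for some constant $\beta$, is strictly decreasing on both
$(0,x_*)$ and $(x_*,K)$. Then \eqref{sys} has at most one periodic orbit, and it
is hyperbolic and stable.
\item Suppose that {\rm(L)} and {\rm(R)} hold. Then \eqref{sys} has at most two
periodic orbits. If there are two, both are hyperbolic, the inner one is unstable
and the outer one is stable. A nonhyperbolic periodic orbit has multiplicity two,
and it attracts from outside and repels from inside.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec_proof}. Part (i) with $\kappa=0$ is
essentially the theorem of Kuang and Freedman \cite{KF}. Li\'enard analogues of
part (i) appear in \cite{OAI,CCT}.

For smooth responses, one inequality decides all cases. Define
\begin{equation}\label{defk}
k(x)=\frac{F'(x)-F'(x_*)}{g(x)},\qquad \Psi(x)=\frac{k'(x)-k'(x_*)}{g(x)}.
\end{equation}
Both functions are smooth at $x_*$.

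\begin{corollary}\label{cor_smooth}
Let $p$ be smooth, and suppose that $g'>0$, $3g'^2>gg''$ and $\Psi'<0$ on $(0,K)$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $F'(x_*)\ge0$, the conclusion of Theorem \ref{thm_main}{\rm(i)} holds.
\item If $F'(x_*)\le0$ and $k'(x_*)\le0$, there is no periodic orbit.
\item If $F'(x_*)\le0\le k'(x_*)$, the conclusion of Theorem
\ref{thm_main}{\rm(ii)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
A subscript $*$ denotes the value at $x_*$. We have $F'/g=k+F'_*/g$.

Suppose $k'_*\le0$. Then $(k-\Psi_*G)'=k'_*+g(\Psi-\Psi_*)<0$ for $x\ne x_*$.
If $F_*'\ge0$, Theorem \ref{thm_main}(i) applies with $\kappa=\Psi_*$. If
$F'_*\le0$, then $\phi_R'-\Psi_*u<k_*<\phi_L'-\Psi_*u$, and \eqref{nocycle}
applies.

Suppose $k_*'\ge0$. Then $(k'/g)'=\Psi'-k_*'g'/g^2<0$ for $x\ne x_*$. The
function $Gk'/g-k+k_*$ vanishes at $x_*$ and has derivative $G(k'/g)'<0$. Hence
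\[
\Big(\frac{k-k_*}{G}\Big)'=\frac g{G^2}\Big(\frac{Gk'}g-k+k_*\Big)<0 .
\]
Since $gG$ is increasing, Theorem \ref{thm_main}(i) applies with $\beta=k_*$ when
$F_*'\ge0$. When $F_*'\le0$, on both sides of $x_*$ we have
\[
g\,\phi'''=\Big(\frac{k'}g\Big)'+F_*'\,\frac{3g'^2-gg''}{g^4}<0 .
\]
So $\phi_R''$ is decreasing, which gives (R), and $\phi_L'$ is strictly convex.
As $u\to\infty$ we have $x\to0$, $g\to-\infty$ and $\phi_L'\to0$. Hence
$\phi_L''<0$, and (L) holds.
\end{proof}

\section{The Effect of Enrichment}\label{sec_enrich}

In this section $p$, $r$, $c$ and $\epsilon$ are fixed, and $K>x_*$ varies.

\begin{theorem}\label{thm_enrich}
Assume that $p$ is not linear. There exists $K_*\in[x_*,\infty)$ such that $E_*$
attracts every positive solution if $K<K_*$, and \eqref{sys} has a periodic orbit
if $K>K_*$. On the outermost periodic orbit, $\min x$ and $\min y/y_*$ decrease
strictly with $K>K_*$, while $\max x$ and $\max y/y_*$ increase strictly.
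\end{theorem}

\begin{proof}
We use coordinates in which $K$ acts like a rotation parameter in the sense of
Duff \cite{Duff}. Let $Q(x)=x/p(x)$, which is nondecreasing by \eqref{condp}, so
that $F=rQ(x)(K-x)/K$. In the coordinates $\tilde u=u/y_*$, $\tilde y=y/y_*$,
equation \eqref{arc} keeps its form, with the profile
$\tilde\phi(\tilde u)=\phi(y_*\tilde u)/y_*$. Since
$\partial_K\log y_*=x_*/(K(K-x_*))$, at fixed $\tilde u$ we have
\[
\begin{aligned}
y_*\,\partial_K\tilde\phi
&=\partial_KF-\frac{x_*}{K(K-x_*)}\Big(F-\frac{GF'}g\Big)\\
&=\frac{r(x-x_*)}{K^2(K-x_*)}
\Big[(K-\vartheta x_*)Q+\vartheta x_*(K-x)Q'\Big],
\qquad \vartheta=\frac{G}{(x-x_*)g}.
\end{aligned}
\]
As $g$ is nondecreasing, $0<\vartheta\le1$, so the bracket is positive for
$0<x<K$. Note that $x<K$ exactly when $\tilde\phi>0$. Hence, for $\tilde u>0$,
$\tilde\phi_L$ decreases strictly with $K$, and $\tilde\phi_R$ increases strictly
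as soon as it is positive.

Let $\Gamma$ be a periodic orbit for $K=K_1$, regarded as a curve in the new
coordinates, and let $K>K_1$. The variable $v$ increases along trajectories on
the right and decreases on the left. So every trajectory for $K$ that meets
$\Gamma$ crosses it outward, and there is a periodic orbit that strictly encloses
$\Gamma$. Let $K_*$ be the infimum of the values of $K$ for which a periodic orbit
exists. Since $y_*$ increases with $K$, all assertions follow, except that $K_*$
is finite.

For this, consider the system with $K=\infty$ and the usual function
$V=G(x)+y-y_*\log y$. We have $\dot V=rpg\,(Q(x)-Q(x_*))\ge0$. Since $Q$ is not
constant, there is a compact disc $D=\{V\le V_0\}$ such that $\dot V>0$ at some
point of $\partial D$. The curve $\partial D$ contains no equilibrium, so no
backward trajectory stays on it. Thus, for some $\tau>0$, the time $-\tau$ map
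sends $D$ into its interior. This persists for large finite $K$. A solution
starting outside $D$ then cannot tend to $E_*$, and a periodic orbit exists.
\end{proof}

\begin{corollary}\label{cor_fold}
Let $x_*<K_*<\bar K\le\infty$. Suppose that, for all $K<\bar K$, we have
$F'(x_*)<0$ and the conclusion of Theorem \ref{thm_main}{\rm(ii)} holds. Then
\eqref{sys} has exactly two periodic orbits for $K_*<K<\bar K$. For $K=K_*$ it
has exactly one, which is double.
\end{corollary}

\begin{proof}
For $K>K_*$ the previous proof gives a closed curve that is crossed outward.
There is a periodic orbit outside it, and another inside it because $E_*$ is a
sink. Suppose there were no periodic orbit for $K=K_*$. Then the separatrix of
$(K,0)$ would tend to the sink $E_*$ for all nearby $K$, contradicting the
definition of $K_*$. A periodic orbit for $K=K_*$ is not hyperbolic, since it
does not persist for $K<K_*$.
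\end{proof}

\section{The Case with a Holling Type I Response}\label{sec_H1}

\begin{theorem}\label{thm_H1}
Let $p(x)=m\min\{x,a\}$ with $m,a>0$, and let $\epsilon<cma$. Then $E_*$ is
locally asymptotically stable, and there exists $K_*\in[2a,\infty)$ such that the
following hold.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $x_*<K<K_*$, then $E_*$ is globally asymptotically stable.
\item If $K=K_*$, there is exactly one periodic orbit, and it is double.
\item If $K>K_*$, there are exactly two periodic orbits. Both are hyperbolic, the
inner one is unstable, and the outer one is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $x_*=\epsilon/(cm)<a$. With $\rho=r/(mK)$,
\[
F=\rho(K-x),\quad g=c\Big(1-\frac{x_*}x\Big)\quad(x\le a);\qquad
F=\frac\rho a\,x(K-x),\quad g=g(a)\quad(x\ge a).
\]
Thus $F'(x_*)<0$. If $K\le2a$, then $F$ is decreasing and there is no periodic
orbit. Let $K>2a$. Using $\phi''=(F'/g)'/g$, we find
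\[
\phi''=\frac{\rho x_*x}{c^2(x-x_*)^3}\quad(x<a),\qquad
\phi''=-\frac{2\rho}{a\,g(a)^2}\quad(x>a).
\]
On $(0,x_*)$ the first expression is negative and decreasing in $x$, hence
increasing in $u$. This is (L). On $(x_*,a)$ it is positive, and at $x=a$ the
slope $F'$ jumps upward. So (R) holds with $u_0=G(a)$. The result follows from
Theorems \ref{thm_main} and \ref{thm_enrich} and Corollary \ref{cor_fold}.
\end{proof}

\section{The Case with a Hyperbolic Tangent Response}\label{sec_tanh}

Let $p(x)=m\tanh(ax)$ with $m,a>0$, and let $\epsilon<cm$. Then $Q=x/p$ has
positive derivative, and $F'(x_*)$ has the sign of $K-K_H$, where
\[
K_H=x_*+Q(x_*)/Q'(x_*).
\]

\begin{theorem}\label{thm_tanh}
For $K>K_H$ there is exactly one periodic orbit, and it is hyperbolic and stable.
For $K\le K_H$ the following hold.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $\epsilon\ge cm/\sqrt3$, there is no periodic orbit. Thus $K_*=K_H$.
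\item If $\epsilon<cm/\sqrt3$, then $x_*<K_*<K_H$. There is no periodic orbit for
$K<K_*$, exactly one double orbit for $K=K_*$, and exactly one hyperbolic stable
orbit for $K=K_H$. For $K_*<K<K_H$ there are exactly two, both hyperbolic, the
inner one unstable and the outer one stable.
\end{enumerate}
\end{theorem}

The conditions of Section \ref{sec_criteria} are unchanged when $x$, $F$ and $g$
are multiplied by positive constants. We may therefore take
\[
F=x(K-x)w,\qquad g=w_*-w,\qquad w=\coth x,\quad w_*=\coth x_*=cm/\epsilon .
\]
Put $N=w^2-1$ and $j=F'(x_*)+1$. Then $g'=N$, $g''=-2wN$, and
$3g'^2-gg''=N(w^2+2ww_*-3)>0$. Moreover $F'(0)=-1$, and $1/g=-x+O(x^2)$ near $0$.
Differentiation gives $F'''+2wF''=2N(F'+1)-4$. Since
$k'(x_*)=(F'''+2wF'')/(2N)$ at $x=x_*$, we obtain
\begin{equation}\label{kvalues}
k'(0)=j,\qquad k'(x_*)=j-2\sinh^2x_*,\qquad \Psi'(0)=-2\sinh^2x_*<0 .
\end{equation}

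\begin{lemma}\label{lem_tanh}
If $K\le3$ or $j\le0$, there is no periodic orbit. If $K>3$ and $j>0$, then
$\Psi'<0$ on $(0,K)$.
\end{lemma}

\begin{proof}
With $z=2x$, the inequality $F'<0$ is equivalent to $(K-z)(\sinh z-z)<z^2/2$. For
$0<z<3$ the Taylor series gives $(\sinh z-z)/z^2\le z/6+z^3/90$, and
$(3-z)(z/6+z^3/90)\le3/8+1/10<1/2$. So $F$ is decreasing when $K\le3$.

The functions $k$ and $\Psi$ are holomorphic and of polynomial growth on the
closed strip $|\im z|\le\pi/2$, and they are real on the real axis. For any such
function $\Phi$, the residue theorem applied to $\Phi(z)/\sinh^2(z-x)$ gives
\[
\Phi'(x)=\frac1\pi\int_{\mathbb R}\sech^2(x-\xi)\,\im\Phi(\xi+i\pi/2)\,d\xi .
\]
On the line $z=\xi+i\pi/2$ we have $w=s:=\tanh\xi$, so $g=w_*-s$ is real and
positive. Also $\im F'=\pi\rho$, where
\[
\rho(s)=\tfrac12(1-s^2)(K-2\xi-\sinh2\xi).
\]
Put $t=\tanh x$ and $\mathcal S=(w_*-s)\rho_s+\rho$. Then
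\begin{equation}\label{rep}
\frac{k'(x)}{1-t^2}=\int_{-1}^1\frac{\rho(s)\,ds}{(1-st)^2(w_*-s)},\qquad
\frac{\Psi'(x)}{1-t^2}
=\int_{-1}^1\frac{(1-s^2)\,\mathcal S(s)\,ds}{(1-st)^2(w_*-s)^3}.
\end{equation}

The function $\rho$ changes sign once, from positive to negative, and
$(1-st)^{-2}$ increases with $s$ when $t>0$. Hence $k'(0)=j\le0$ implies $k'<0$
on $(0,\infty)$. In that case $F'(x_*)<0$, so $\phi_R'<k(x_*)<\phi_L'$, and
\eqref{nocycle} applies.

Now let $K>3$ and $j>0$. We first show that $\Psi'(K)<0$. In general,
\[
g^4\Psi'=F'''g^2-3F''gg'+(F'-F'(x_*))(3g'^2-gg'')+k'(x_*)g^2g'.
\]
At $x=K$ we have $F'=-Kw$, $F''=2KN-2w$ and $F'''=6N(1-Kw)$. Put
$Z=Kw-1>K-1$. By \eqref{kvalues} and $\sinh^{-2}x_*=N+2wg+g^2$,
\[
\frac{g^4\Psi'(K)}N=-Z(6g^2+8wg+3N)+6Kg-\frac{2g^2}{N+2wg+g^2}+j(g^2-2wg-3N).
\]
Since $0<(x\coth x)'<1\le x\coth x$, we have $j<K$. If $g\ge2w$, then $Z>2K/3$
shows that the right-hand side is less than $-3Kg^2+6Kg<0$. If $g<2w$, the last
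term is negative. Put $\tau=g+N/g\ge2/\sinh K$. The right-hand side divided by
$g$ is then less than
\[
8-2K-6\tau-\frac2{2w+\tau}\le8-2K-\frac1w-\frac{11}2\tau
\le8-2K-\tanh K-\frac{11}{\sinh K}.
\]
The last expression is negative at $K=3$ and decreasing for $K\ge3$.

It remains to interpolate between $x=0$ and $x=K$. We have
\[
\rho_s=-s(K-2\xi)-2,\qquad \mathcal S_s=-(w_*-s)(K-2\xi-\sinh2\xi).
\]
So $\mathcal S$ first decreases and then increases, and it tends to $+\infty$ at
$s=\pm1$. It takes negative values, because $\Psi'(0)<0$. Thus $\mathcal S$ is
negative on an interval $(s_1,s_2)$ and positive outside its closure.

Let $t_K=\tanh K$ and $X=(1-st_K)^{-2}$. For $0<t<t_K$,
\[
(1-st)^{-2}=\big(1-t/t_K+(t/t_K)X^{-1/2}\big)^{-2}.
\]
This is a weighted power mean of $1$ and $X$ with exponent $-1/2$, so it is
positive, increasing and concave in $X>0$. Its secant line $c_0+c_1X$ through the
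points with $s=s_1,s_2$ therefore has $c_0\ge0$ and $c_1>0$, and
$(1-st)^{-2}\mathcal S\le(c_0+c_1X)\mathcal S$ on $(-1,1)$. By \eqref{rep},
\[
\frac{\Psi'(x)}{1-t^2}\le c_0\Psi'(0)+c_1\frac{\Psi'(K)}{1-t_K^2}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tanh}]
By Lemma \ref{lem_tanh}, either there is no periodic orbit or Corollary
\ref{cor_smooth} applies. For $K>K_H$ the equilibrium is unstable, so a periodic
orbit exists, and Corollary \ref{cor_smooth}(i) gives the first assertion.

The inequality $\epsilon\ge cm/\sqrt3$ means $2\sinh^2x_*\ge1$. In that case
\eqref{kvalues} gives $k'(x_*)\le0$ for $K\le K_H$, and (i) follows from Corollary
\ref{cor_smooth}(ii).

If $\epsilon<cm/\sqrt3$ and $K=K_H$, then $k'(x_*)>0$ and $F'/g=k$. So
$\phi_R>\phi_L$ for small $u>0$, and $E_*$ is a repelling focus. There is thus a
periodic orbit, which is unique and hyperbolic by Corollary \ref{cor_smooth}(i).
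It persists for nearby $K$, so $K_*<K_H$. Also $x_*<1$ and $K_*\ge3$. Corollaries
\ref{cor_smooth} and \ref{cor_fold} complete the proof.
\end{proof}

\section{Proof of the Criteria}\label{sec_proof}

The proof of Theorem \ref{thm_main} rests on two preliminary theorems. Theorem
\ref{thm_compare} compares a half-orbit with that of a quadratic profile to first
order. Theorem \ref{thm_parabola} supplies the inequality needed at second order.

\subsection{Arcs}
Let $\phi$ be continuous for $u\ge0$ and piecewise $C^2$ for $u>0$. We write
$y=e^v$. A prime denotes $d/du$ on profiles and their variations, and $d/dv$ on
functions along a solution. An \emph{arc of $\phi$ over $h$} is a solution of
\eqref{arc} on $[v_-,v_+]$ with $u>h$ in the interior, $u(v_\pm)=h$ and
$u'(v_\pm)\ne0$. At a critical point $u''=-y$, so an arc rises to a single maximum
$T$, its \emph{top}, and then falls. With $y_\pm=e^{v_\pm}$, it follows that
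\begin{equation}\label{range}
y_-<\phi(s)<y_+\qquad(h\le s\le T).
\end{equation}
We shall use the following form of the comparison principle. If another profile
has an arc over $h$ with the same endpoints, then its difference from $\phi$
either changes sign on $(h,T]$ or vanishes identically there.

The arcs over $h$ are nested, and we parameterize them by $\ell=v_+-v_-$. Define
\[
\begin{gathered}
\alpha=\phi(h),\qquad b_+=y_+-\alpha,\qquad b_-=\alpha-y_-,\qquad
\Lambda_\pm=y_\pm/b_\pm,\\
\omega_+=-\partial_\ell v_-,\qquad \omega_-=\partial_\ell v_+,\qquad
\sigma=\log(\omega_+/\omega_-),\qquad \theta=\partial_\ell\sigma .
\end{gathered}
\]
Thus $\omega_++\omega_-=1$ and $\Lambda_+>1$. The quantity $\theta$ is used only
when $\phi$ is $C^2$ near $T$.

Keep $T$ fixed and vary $h$. The endpoints solve $\partial_hv=1/(\phi(h)-e^v)$.
Differentiating this equation once and twice in $T$ gives
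\begin{equation}\label{base}
\partial_hv_\pm=\frac1{\alpha-y_\pm},\qquad
\partial_h\sigma=\frac{y_-}{b_-^2}-\frac{y_+}{b_+^2},\qquad
\partial_h\theta=-\Gamma_0\theta+\Gamma_1 .
\end{equation}
Here $\Gamma_0=\partial_h\log\partial_T\ell$, and both $\Gamma_0$ and $\Gamma_1$
are universal smooth functions of $v_\pm$, $\alpha$, $\sigma$. No derivative of
$\phi$ occurs in \eqref{base}. So $\sigma$ and $\theta$ are continuous in $h$
across corners of $\phi$ and down to $h=0$.

Suppose now that $\phi$ is $C^2$ on $[h,T]$, and translate $u$ so that $h=0$.
Define $\mu>0$ and $P$ on the arc by
\[
\mu'=-\phi'(u)\mu,\qquad \int y\mu\,dv=1,\qquad P=-\mu u'.
\]
Then $P'=y\mu$ and $P(v_\pm)=\pm b_\pm\mu_\pm$, where $\mu_\pm=\mu(v_\pm)$. Let
$\av{\cdot}$ denote the mean with respect to $\mu\,dv$. If the profile is varied
in a direction $\Pi$, then $\zeta=\delta u$ satisfies
\[
(\mu\zeta)'=\mu\,\Pi(u),\qquad \zeta(v_\pm)=\pm b_\pm\,\delta v_\pm .
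\]
Taking $\Pi=0$ gives $\omega_\pm=b_\pm\mu_\pm$ and
$\partial_\ell u=\omega_+\omega_-/\mu$. Hence
\begin{equation}\label{sigmatheta}
\begin{aligned}
\sigma&=\log\frac{b_+}{b_-}-\int\phi'(u)\,dv,\\
\theta&=\omega_-\Lambda_+-\omega_+\Lambda_--\phi'(0)
-\omega_+\omega_-\int\frac{\phi''(u)}\mu\,dv .
\end{aligned}
\end{equation}
From now on $\delta$, or $\delta_\Pi$, denotes the variation at fixed base and
fixed $\ell$. Then
\begin{equation}\label{deltav}
\delta v_+=\delta v_-=\int\Pi(u)\mu\,dv .
\end{equation}

\subsection{First-order comparison}
A \emph{parabola} is a profile $q(u)=\alpha+\beta u+\kappa u^2/2$, where
$\kappa=0$ is allowed.

\begin{lemma}\label{lem_fit}
Given $v_-<v_+$, $\beta$ and $\kappa$, there is a unique $\alpha$ for which $q$ has
an arc over $0$ with endpoints $v_\pm$, and it depends smoothly on the data. Let
$n_0,n_1\ge0$, not both zero. Along the line $(\beta+tn_0,\kappa+tn_1)$,
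$t\in\mathbb R$, this $\alpha$ decreases from $y_+$ to $y_-$ with nonzero
derivative.
\end{lemma}

\begin{proof}
The solution starting at $(v_-,0)$ increases with $\alpha$. It returns to $0$
before $v_+$ if $\alpha$ is slightly larger than $y_-$, and it does not if
$\alpha=y_+$. The returning solutions are uniformly bounded, by \eqref{range} if
$\kappa>0$ and by $u'\le\alpha+|\beta|u$ if $\kappa\le0$. Returns are transversal,
because $u''=-y$ at critical points. So the supremum of these values of $\alpha$
is the required one. Smoothness and monotonicity follow from \eqref{deltav}.

As $|t|\to\infty$, \eqref{range} forces $T\to0$. If $t\to+\infty$, then
$u'\ge\alpha-y-o(1)$, and integration over $[v_-,\log\alpha]$ gives
$\alpha\to y_-$. If $t\to-\infty$, then $u'\le\alpha-y+o(1)$, and integration over
$[\log\alpha,v_+]$ gives $\alpha\to y_+$.
\end{proof}

Consider an arc of a parabola and a polynomial $\Pi$ of degree at most two with
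$\av\Pi=0$. Then $\delta v_\pm=0$ and $\zeta(v_\pm)=0$. The function
$\psi=\delta\log\mu$ satisfies
\begin{equation}\label{psi}
\psi'=-\Pi'(u)-\kappa\zeta,\qquad
(\mu\psi')'=\big(\Pi''y+q'\Pi'-q\Pi''-\kappa\Pi\big)\mu .
\end{equation}
The expression $q'\Pi'-q\Pi''-\kappa\Pi$ does not depend on $u$.

\begin{lemma}\label{lem_psi}
If $\psi$ is nondecreasing and not constant, then $\delta\sigma>0$. In particular,
$\delta\sigma>0$ for $\Pi=\av u-u$.
\end{lemma}

\begin{proof}
We have $(\delta P)'=\psi P'$, and $\delta P=\delta\omega_+$ at both endpoints. So
$\delta P$ is a nonconstant convex function of $P$ with equal end values. Hence
$\delta P<\delta\omega_+$ at the top, where $P=0$.

The function $J=\mu\zeta'=P\psi-\delta P$ has $J'=P\psi'$, so it is smallest at
the top. Therefore $J>-\delta\omega_+$ everywhere. Since $\int J/\mu\,dv=0$, we
get $\delta\omega_+>0$, that is, $\delta\sigma>0$.

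For $\Pi=\av u-u$, \eqref{psi} shows that $\mu\psi'$ is monotone and positive at
both endpoints. Thus $\psi'>0$.
\end{proof}

\begin{theorem}\label{thm_compare}
Let $(l,n)$ be $(\kappa u,1)$ or $(\beta,u)$, and consider the family of parabolas
with $q'=l+tn$, $t\in\mathbb R$. Given an arc of $\phi$ over $0$, let $q$ be the
member with $q(0)=\phi(0)$ that has an arc with the same endpoints, and let
$\hat\sigma$ be the value of $\sigma$ for that arc.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $(\phi'-l)/n$ is nonincreasing on $(0,T]$, then $\sigma\ge\hat\sigma$.
If it is nondecreasing, then $\sigma\le\hat\sigma$. The inequalities are strict
unless it is constant.
\item For the first family write $\hat\sigma=\Sigma_\kappa$. At fixed $v_\pm$ and
$\alpha$, we have $\partial_\kappa\Sigma_\kappa<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\le h<T$, let $q_h$ be the member of the family with $q_h(h)=\phi(h)$ whose
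arc over $h$ has the same endpoints as the given arc has over $h$. It exists by
Lemma \ref{lem_fit}. Let $\hat\sigma(h)$ be its value of $\sigma$, and put
\[
e(h)=\phi'(h)-q_h'(h),\qquad \Pi_h=\partial_hq_h .
\]
Differentiating $q_h(h)=\phi(h)$ gives $\Pi_h(h)=e(h)$. Equations \eqref{base} hold
both for $\phi$ and for each fixed parabola. Subtracting them, we obtain
\begin{equation}\label{transport}
\delta_{\Pi_h}v_\pm=0,\qquad
\partial_h(\sigma-\hat\sigma)=-\delta_{\Pi_h}\sigma .
\end{equation}
Since $\Pi_h'$ is a multiple of $n$, it follows that $\Pi_h=e\,(1-M/\av M)$, where
$M(u)=\int_h^un$. Means are taken on the arc of $q_h$.

By comparison, the parameter $t$ of $q_h$ lies between the infimum and the supremum
of $(\phi'-l)/n$ on $(h,T]$, strictly so unless they are equal. In particular $t$
is bounded as $h\to T$, and $\sigma-\hat\sigma\to0$ by \eqref{sigmatheta}. Thus
\begin{equation}\label{intform}
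\sigma(h)-\hat\sigma(h)=\int_h^Te\,\chi\,dh',\qquad
\chi=\frac{\delta_{\av M-M}\,\sigma}{\av M}.
\end{equation}
The bounds on $t$ also show that $e\ge0$ if $(\phi'-l)/n$ is nonincreasing, and
$e\le0$ if it is nondecreasing. They show that $e\not\equiv0$ unless this function
is constant. So (i) follows once we know that $\chi>0$.

For $n=1$ this is Lemma \ref{lem_psi}. In this case we also have
\begin{equation}\label{e1}
\partial_he=\phi''(h)-\kappa-\Pi_h'=\phi''(h)-\kappa+\frac e{\av{u-h}} .
\end{equation}
Take for $\phi$ a parabola with second derivative $\kappa+d$, where $d>0$ is small,
and with the prescribed $v_\pm$ and $\alpha$. Then $e\le0$, and \eqref{e1} gives
$e\le-Cd$ on a fixed subinterval of $(0,T)$, with $C>0$ independent of $d$. By
\eqref{intform}, $\Sigma_{\kappa+d}-\Sigma_\kappa\le-C'd$ with $C'>0$. This proves
(ii), which can be restated as
\begin{equation}\label{negsigma}
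\delta\sigma<0\quad\text{for }\Pi=u^2-u\av{u^2}/\av u .
\end{equation}

For $n=u$, put $z=u-h$ and $\bar z=\av{z^2}/\av z$. Then
\[
\av M-M=(h+\bar z/2)(\av z-z)-(z^2-\bar zz)/2 ,
\]
so $\chi>0$ by Lemma \ref{lem_psi} and \eqref{negsigma}.
\end{proof}

\subsection{The inequality for parabolas}
By Lemma \ref{lem_psi}, for each arc of a parabola over $0$ there is a unique
polynomial
\begin{equation}\label{Pi}
\Pi=u^2-2Au+B\quad\text{with}\quad \delta v_\pm=\delta\sigma=0 .
\end{equation}
Since $\Pi=(u^2-u\av{u^2}/\av u)+B(\av u-u)/\av u$, Lemma \ref{lem_psi} and
\eqref{negsigma} give $B>0$. As $\av\Pi=0$, the polynomial $\Pi$ has real roots
$u_1<u_2$, and
\begin{equation}\label{AB}
A>0,\qquad 0<u_1<T,\qquad B<A^2,\qquad B<2A\av u .
\end{equation}

\begin{theorem}\label{thm_parabola}
If $\kappa\le0$, then $\delta\theta<0$ for the variation \eqref{Pi}.
\end{theorem}

\begin{proof}
Fix the parabola, and regard $\Pi$ and $\delta\theta$ as functions of $\ell$. We
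show that $\delta\theta<0$ for small $\ell$, and that its derivative is negative at
any zero. Then there can be no first zero.

\emph{Step 1: small arcs.}
Let $Y=\omega_+\omega_-\int dv/\mu$, so that
$\theta=\omega_-\Lambda_+-\omega_+\Lambda_--\beta-\kappa Y$. As $\ell\to0$, the
rescaled arc $u/T$ tends to $1-\xi^2$, $|\xi|\le1$, and
\[
T\sim\alpha\ell^2/8,\qquad b_\pm\sim\alpha\ell/2,\qquad \omega_\pm\to1/2,\qquad
\mu\sim1/(\alpha\ell).
\]
So $\av u\sim2T/3$, $\av{u^2}\sim8T^2/15$ and $Y\sim2T$. We have
$\zeta=O(\ell\max|\Pi|)$. The conditions $\av\Pi=0$ and
$\delta\sigma=\int\psi'\,dv-B/b_+-B/b_-=0$ then give $A\sim4T/5$ and
$B\sim8T^2/15$. Also $\psi\to0$, so $\delta Y=o(T)$. Therefore
\[
\delta\theta=B\Big(\frac{\omega_-y_+}{b_+^2}+\frac{\omega_+y_-}{b_-^2}\Big)
+2A-2Y-\kappa\,\delta Y\sim\Big(\frac4{15}+\frac85-4\Big)T<0 .
\]

\emph{Step 2: the derivative at a zero.}
We have $Y=\int\partial_\ell u\,dv$ and
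$\partial_\ell u=b_-\omega_+\exp\int_{v_-}^vq'(u)$. Using
$\partial_\ell\omega_+=\omega_+\omega_-\theta$, we find
\[
\partial_\ell Y=b_+\omega_-^2+b_-\omega_+^2
+\big(\omega_+(\Lambda_-+\beta)+\omega_-\theta\big)Y+\tfrac12\kappa Y^2 .
\]
Also $\partial_\ell\Lambda_+=\omega_-\Lambda_+(1-\Lambda_+)$ and
$\partial_\ell\Lambda_-=-\omega_+\Lambda_-(1+\Lambda_-)$. Differentiating $\theta$
and eliminating $\kappa Y$ yields
\begin{equation}\label{schwarz}
\partial_\ell\theta=\tfrac12(\omega_--\omega_+)\theta^2
+\omega_-^2S(y_+)-\omega_+^2S(y_-),
\end{equation}
where
\[
S(y)=-\kappa(y-\alpha)+\Lambda-\Lambda^2-\tfrac12(\Lambda-\beta)^2,\qquad
\Lambda=\frac y{y-\alpha}.
\]
This is the Schwarzian identity for the Riccati equation \eqref{arc}. Its
Li\'enard counterpart is used in \cite{OAI}.

Suppose $\delta\theta=0$ at some $\ell$. Differentiating the conditions in
\eqref{Pi} with respect to $\ell$ shows that the linear polynomial
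$\partial_\ell\Pi$ also satisfies $\delta v_\pm=\delta\sigma=0$. It vanishes by
Lemma \ref{lem_psi}. Hence, by \eqref{schwarz},
\[
\frac d{d\ell}\,\delta\theta=\omega_-^2\,\delta S(y_+)-\omega_+^2\,\delta S(y_-).
\]
Put $\gamma=\alpha+\beta A+\kappa B/2$. Since $\delta\alpha=B$, $\delta\beta=-2A$
and $\delta\kappa=2$,
\begin{align}
\delta S(y_-)&=2(\gamma-y_-)
+\Lambda_-\Big[2A+\frac{B(3\Lambda_-+1+\beta)}{b_-}\Big],\label{Sminus}\\
-\delta S(y_+)&=2(y_+-\gamma)
+\Lambda_+\Big[2A+\frac{B(3\Lambda_+-1-\beta)}{b_+}\Big].\label{Splus}
\end{align}
It suffices to prove that both expressions are positive.

\emph{Step 3: the lower endpoint.}
By \eqref{psi},
\begin{equation}\label{psi2}
(\mu\psi')'=2(y-\gamma)\mu,\qquad \psi'(v_\pm)=2A>0 .
\end{equation}
Since $\delta\sigma=0$, Lemma \ref{lem_psi} shows that $\psi'$ is negative
somewhere. Thus
\begin{equation}\label{gamma}
y_-<\gamma<y_+,\qquad \psi'(\log\gamma)<0 .
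\end{equation}
If $\beta\ge0$, then \eqref{Sminus} is clearly positive. If $\beta<0$, then
$y_-<q(T)\le\alpha+\beta T$ gives $|\beta|T<b_-$. By \eqref{AB},
$|\beta|B<2Ab_-$, and again \eqref{Sminus} is positive.

\emph{Step 4: the upper endpoint.}
Expression \eqref{Splus} is positive if $\beta B\le2Ab_+$. This holds if
$\beta\le0$. It also holds if $\beta>0$ and $\beta+\kappa A\ge0$, for then
\[
b_+>\gamma-\alpha\ge\beta A+\kappa A^2/2\ge\beta A/2
\]
and $B<A^2$. In the remaining case $\kappa<0$, and the vertex
$\hat u=\beta/|\kappa|$ of $q$ satisfies $0<\hat u<A$.

We claim that $\gamma\ge q(T)$ in this case. Suppose not, and put $z=u-\hat u$,
$z_i=u_i-\hat u$. Since $\gamma=q(\hat u)+\kappa z_1z_2/2$, we have
$z_1z_2>(T-\hat u)^2$. As $z_1+z_2>0$, both $z_i$ are positive.

Consider the rising part of the arc, on which
\[
\zeta'=\Pi-|\kappa|z\zeta,\qquad \psi'=2(A-u)+|\kappa|\zeta .
\]
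While $u\le u_1$ we have $\zeta\ge0$, so $\psi'>0$. For $u_1\le u\le T$ we have
$z^2<z_1z_2$, so the function $\Pi/z=(z-z_1)(z-z_2)/z$ is decreasing. It vanishes
at $u_1$, and the equation for $\zeta$ gives $|\kappa|\zeta\ge\Pi/z$. Hence
\[
\psi'\ge z_1+z_2-2z+\frac{(z-z_1)(z-z_2)}z=\frac{z_1z_2-z^2}z>0 .
\]
But $y=q(T)$ at the top, so $v=\log\gamma$ belongs to the rising part. This
contradicts \eqref{gamma} and proves the claim.

The claim gives $P(\log\gamma)\ge0$. By \eqref{psi2} and \eqref{gamma},
\[
A\mu_+<\int_{\log\gamma}^{v_+}(y-\gamma)\mu\,dv
\le\Big(1-\frac\gamma{y_+}\Big)\int_{\log\gamma}^{v_+}P'\,dv
\le\frac{(y_+-\gamma)\mu_+}{\Lambda_+}.
\]
So $y_+-\gamma>A\Lambda_+$, and \eqref{Splus} exceeds
$\Lambda_+[4A-B(\beta-2\Lambda_+)/b_+]$. By \eqref{AB}, it remains to show that
\begin{equation}\label{last}
(\beta-2\Lambda_+)\av u\le2b_+ .
\end{equation}
If $T\le\hat u$, this follows from $b_+>q(T)-\alpha\ge\beta T/2$. If $T>\hat u$,
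then $2b_+>2(q(\hat u)-\alpha)=\beta^2/|\kappa|$ by \eqref{range}. Moreover
\[
|\kappa|\av u-\beta=-\av{q'}=\frac{\mu_+-\mu_-}{\int\mu\,dv}<y_+\mu_+<\Lambda_+ .
\]
Since $(\beta-2\Lambda_+)(\beta+\Lambda_+)<\beta^2$, we obtain \eqref{last}.
\end{proof}

\subsection{Counting periodic orbits}

\begin{lemma}\label{lem_tangent}
Let $\phi_L,\phi_R$ be any profiles that satisfy {\rm(L)}, {\rm(R)} and
$\phi_L(0)=\phi_R(0)$. Suppose they have arcs over $0$ with the same endpoints and
with $\sigma_L=\sigma_R$. Then the top $T_R$ of the right arc exceeds $u_0$, and
$\theta_R>\theta_L$.
\end{lemma}

\begin{proof}
For either arc, let $\Sigma_\kappa(h)$ be the quantity of Theorem
\ref{thm_compare}(ii) formed from the data over $h$. If $\sigma(h)=\Sigma_\kappa(h)$
for some $\kappa$, that $\kappa$ is unique, and we denote it by $\kappa(h)$. The
corresponding parabola $q_h$ matches $v_\pm$, $\alpha$ and $\sigma$. By the implicit
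function theorem it depends smoothly on these data.

\emph{Step 1: $\kappa(h)$ exists and is nonpositive.}
On the left, Theorem \ref{thm_compare} shows that $\sigma(0)>\Sigma_0(0)$. It also
shows that $\kappa(h)$ exists for $h>0$, with
\begin{equation}\label{kappaL}
\phi_L''(h)<\kappa(h)<0 .
\end{equation}
The two arcs have the same data over $0$, so $D(h)=\sigma(h)-\Sigma_0(h)$ on the
right has $D(0)>0$. If $T_R\le u_0$, convexity of $\phi_R$ would give $D(0)\le0$.
Hence $T_R>u_0$, and $D\ge0$ on $[u_0,T_R)$ by concavity.

On $(0,u_0)$, apply \eqref{intform} and \eqref{e1} with $\kappa=0$. Since
$\phi_R''\ge0$, the function $e$ in those formulas stays positive once it is
positive. So $D$ is first nondecreasing and then decreasing, and
$D\ge\min\{D(0),D(u_0)\}\ge0$ on $[0,u_0]$.

On the other hand, $\phi_R'-\kappa_0u$ is nondecreasing on $(0,T_R]$ for
$\kappa_0=\phi_R''(T_R)$, so $\sigma\le\Sigma_{\kappa_0}$. Thus on the right
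$\kappa(h)\in[\kappa_0,0]$ exists for all $h\in[0,T_R)$. Furthermore,
\begin{equation}\label{kappaR}
\kappa(h)\le\phi_R''(h)\qquad(h\ne0,u_0).
\end{equation}
This is clear for $h<u_0$, and for $h>u_0$ it follows from Theorem
\ref{thm_compare}, because $\phi_R''\le\phi_R''(h)$ on $[h,T_R]$. The parabola
$q_0$ found on the right serves for the left arc as well. On both sides $q_h$ is
continuous at $h=0$.

\emph{Step 2: the sign of the error in slope.}
For these parabolas, put again $e=\phi'(h)-q_h'(h)$ and $\Pi_h=\partial_hq_h$. As in
\eqref{transport}, $\Pi_h(h)=e$ and $\delta_{\Pi_h}v_\pm=\delta_{\Pi_h}\sigma=0$. So
$\Pi_h(u)=(e/B)\,\Pi(u-h)$, with $\Pi$ as in \eqref{Pi}. It follows that
\[
\partial_he=\phi''(h)-\kappa(h)+\frac{2A}B\,e .
\]
By comparison and Rolle's theorem, $q_h'=\phi'$ somewhere in $(h,T)$. Since
$\kappa(h)$ is bounded as $h\to T$, this gives $e=O(T-h)$.

On the right, \eqref{kappaR} holds and a jump of $e$ is upward. So if $e$ were
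positive anywhere, it would increase from there on and could not tend to $0$. Hence
$e\le0$ on the right. In the same way \eqref{kappaL} gives $e>0$ on the left.

\emph{Step 3: comparison of $\theta$.}
Let $\hat\theta(h)$ be the value of $\theta$ for the arc of $q_h$. By \eqref{base},
\[
\partial_h\big[\partial_T\ell\,(\theta-\hat\theta)\big]
=-\partial_T\ell\;\delta_{\Pi_h}\theta
=-\partial_T\ell\;\frac eB\,\delta_\Pi\theta .
\]
By Step 1 and Theorem \ref{thm_parabola}, the right-hand side has the sign of $e$.

As $h\to T$, the quantities $\ell$, $b_\pm$, $1/\mu$ and $1/\partial_T\ell$ are all
of order $\sqrt{T-h}$. By \eqref{sigmatheta},
$\theta-\hat\theta=-e+O(\ell^2)=O(\ell^2)$, so the bracket tends to $0$.
Integration from $0$ to $T$ gives $\theta_R\ge\hat\theta(0)>\theta_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Denote by $v_+^R(v)$ and $v_+^L(v)$ the upper endpoints of the arcs over $0$ with
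lower endpoint $v$, and let $d=v_+^R-v_+^L$. This function is defined near any
periodic orbit and between any two. Its zeros correspond to the periodic orbits,
and trajectories spiral outward where $d>0$. Since $dv_+/dv_-=-e^{-\sigma}$, a
periodic orbit has multiplier $\exp(\sigma_L-\sigma_R)$.

Under the hypothesis of (i), $(\phi'-l)/n$ is strictly decreasing in $u$ on the
right and strictly increasing on the left, for one of the families in Theorem
\ref{thm_compare}. Hence $\sigma_R>\hat\sigma>\sigma_L$ on every periodic orbit. So
all zeros of $d$ are simple and $d'$ has the same sign at each of them. This proves
(i).

Now assume (L) and (R). If $d=d'=0$ at some point, then $\sigma_L=\sigma_R=\sigma$,
and Lemma \ref{lem_tangent} shows that $d$ is $C^2$ near that point, with
\begin{equation}\label{dpp}
d''=-\frac{e^{-\sigma}}{\omega_+}\,(\theta_R-\theta_L)<0 .
\end{equation}

We claim that an interval on which $d$ is defined contains no points $v_1<v_2<v_3$
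with
\begin{equation}\label{valley}
d(v_1)\ge0,\qquad d(v_2)\le0,\qquad d(v_3)\ge0 .
\end{equation}
Suppose it does. Replace $\phi_L$ by $\phi_L+su$ with $s\le0$, which preserves (L).
The new left arcs lie below the old ones. They still end transversally, because
concavity gives $u'\ge-Cu+y_*-y$ on them, so $u$ cannot vanish while $y\le y_*$. The
resulting function $d_s$ is continuous on $[v_1,v_3]$ and strictly decreasing in
$s$. As $s\to-\infty$, the argument of Lemma \ref{lem_fit} shows that
$v_+^L\to\log y_*$ uniformly, so $d_s$ becomes positive.

Hence $\min d_s=0$ for some $s\le0$. This minimum is attained at an interior point:
at $v_2$ if $s=0$, and because $d_s(v_1),d_s(v_3)>0$ if $s<0$. That contradicts
\eqref{dpp} for the modified profile, and the claim follows.

By the claim, $d$ has at most two zeros, and if it has two then $d>0$ between them.
By \eqref{dpp} both are then simple, the inner orbit is unstable, and the outer one
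is stable. The assertion about a nonhyperbolic orbit also follows from \eqref{dpp}.
\end{proof}

\section{Discussion}\label{sec_disc}

Theorem \ref{thm_enrich} shows that the paradox of enrichment holds for every
nonlinear concave response and for all parameter values. Once enrichment has created
an oscillation, further enrichment never removes it, and the prey minimum on the
outermost cycle keeps falling. This is true however many cycles the system has.

The number of cycles does depend on the response. For the Holling type~I and
hyperbolic tangent responses, Theorems \ref{thm_H1} and \ref{thm_tanh} show that two
is the maximum and that the pair is created at a single value of $K$. The alternative
between global stability and exactly two cycles, which Hsu \cite{Hsu} found in a
singular limit for isoclines with two extrema, thus holds in these models at every
death rate, whenever $F'(x_*)<0$ and $K\ne K_*$. Local stability of $E_*$ does not
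locate the threshold. With the type~I response $E_*$ is stable for every $K$, and
with the hyperbolic tangent response $K_*<K_H$ exactly when $\epsilon<cm/\sqrt3$.

Our results give no formula for $K_*$ when $K_*$ is a fold value. They also do not
bound the number of cycles for every concave response. In particular, we do not
determine whether the arctangent response, for which at least two cycles can occur
\cite{SW15}, admits more than two.

\end{document}
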